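\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{\ge 0}}
\newcommand{\DD}{\mathbb D}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathbb O}
\newcommand{\VV}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\sfX}{\mathsf X}
\newcommand{\sfY}{\mathsf Y}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GK}{GKdim}
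\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Goldie rank formulas for Lie superalgebras]{Goldie rank formulas for general linear Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Goldie rank and the Goldie field of every primitive quotient of the enveloping algebra of $\gl_{m|n}$, with no integrality or typicality assumption. The Goldie field is a Weyl skew field. The rank is given by a finite formula in terms of Lusztig's dual canonical basis, and it is divisible by an explicit power of $2$ attached to the associated nilpotent orbit. The rank equals this power exactly for the ideals induced from one-dimensional representations of certain parabolic subalgebras. This extends M\oe glin's theorem on completely prime primitive ideals to $\gl_{m|n}$.
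\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The goal}

A prime noetherian ring $A$ has a ring of fractions $Q(A)\cong\Mat_r(\DD)$, where $\DD$ is a skew field. One calls $r$ the Goldie rank and $\DD$ the Goldie field of $A$. For a prime ideal $I$, we write $\rk I$ for the Goldie rank of the quotient by $I$. If $I$ is the annihilator of a finite-dimensional simple module, then $\rk I$ is the dimension of that module. So a formula for the Goldie ranks of primitive ideals in an enveloping algebra extends Weyl's dimension formula to all simple modules. For $\gl_N$ such formulas are provided by the work of Joseph \cite{Jos80a,Jos80b}, Premet \cite{Pre11} and Brundan \cite{Bru11}. M\oe glin \cite{Moe87} proved that the primitive ideals of rank one are induced from characters of parabolic subalgebras.

The primitive ideals for the Lie superalgebra $\gl_{m|n}$ were classified by Musson \cite{Mus92} and Letzter \cite{Let96}, and their inclusions were studied by Coulembier and Musson \cite{CM18}. To our knowledge, their Goldie ranks have not been determined in general. The difficulty lies with the atypical ideals of infinite codimension.

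In this paper we solve the Goldie rank problem for $\gl_{m|n}$. We compute the ring of fractions of every primitive quotient, and we classify the primitive ideals whose rank is the least possible for their associated variety.

\subsection{Rings of fractions}

We work over $\C$, with $m,n\ge1$. Let $\g=\gl_{m|n}=\g_{-1}\oplus\g_0\oplus\g_1$, where $\g_0=\gl_m\oplus\gl_n$. This grading is defined by the identity matrix $z$ of $\gl_m$. Let $L(\la)$ and $L_0(\la)$ be the simple modules of highest weight $\la$ over $\g$ and $\g_0$, and let $J(\la)$ and $I(\la)$ be their annihilators. Every primitive ideal of $U(\g)$ is some $J(\la)$. Write $\DD_D$ for the skew field of fractions of the $D$th Weyl algebra.

\begin{mainthm}[Theorem \ref{thm:ring}]\label{A}
Let $D=\GK L_0(\la)$. Then $U(\g)/J(\la)$ has Goldie field $\DD_D$, and
\[
\rk J(\la)=\sum_{\mu:\ \GK L_0(\mu)=D}[L(\la):L_0(\mu)]\,\rk I(\mu).
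\]
\end{mainthm}

Weighting the term for $\mu$ by $t^{(\la-\mu)(z)}$ gives a polynomial $\rk_tJ(\la)$. The associated variety of $I(\la)$ is the closure of a nilpotent orbit $\OO_{\alpha,\beta}$, where the Jordan types $\alpha$ and $\beta$ are partitions of $m$ and $n$. We say that $J(\la)$ has \emph{type} $(\alpha,\beta)$. With primes denoting transposed partitions, set
\begin{equation}\label{eq:kd}
\kappa=\sum_{s}\alpha'_s\beta'_s,\qquad d=mn-\kappa .
\end{equation}

\begin{mainthm}[Theorem \ref{thm:div}]\label{B}
If $J=J(\la)$ has type $(\alpha,\beta)$, then $\rk_tJ=(1+t)^d\,p_J(t)$, where $p_J\in\N[t]$ has degree at most $\kappa$ and constant term $\rk I(\la)$. In particular $2^d$ divides $\rk J$.
\end{mainthm}

\subsection{The rank formula and the ideals of minimal rank}

Let $\ell_{\nu\la}$ be the coefficient of the Verma character of highest weight $\nu$ in the character of $L(\la)$. These integers are computed by Lusztig's dual canonical basis; see \S\ref{ssec:formula}. Every primitive ideal of type $(\alpha,\beta)$ equals $J(\la)$ for some $\la$ which is dominant integral for a standard Levi subalgebra $\mf l\subseteq\g_0$ whose block sizes are the parts of $\alpha'$ and of $\beta'$. Let $F(\nu)$ be the simple $\mf l$-module of highest weight $\nu$, and put $h(\nu)=(\la-\nu)(z)$.

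\begin{mainthm}[Theorem \ref{thm:formula}]\label{C}
For $\la$ and $\mf l$ as above, we have
\[
\rk J(\la)=2^d\sum_{\nu}\ell_{\nu\la}\,\dim F(\nu)\sum_{i=0}^{\kappa-h(\nu)}\binom{\kappa}{i}.
\]
The sum is over $\mf l$-dominant integral weights $\nu$ with $0\le h(\nu)\le\kappa$, and it has finitely many nonzero terms.
\end{mainthm}

Odd root vectors have square zero, so the completely prime primitive ideals of $U(\g)$ have codimension one. Theorem \ref{B} suggests the condition $\rk J=2^d$ as the replacement for complete primeness. With this replacement M\oe glin's theorem remains true.

\begin{mainthm}[Theorem \ref{thm:moeglin}]\label{D}
The primitive ideals of type $(\alpha,\beta)$ and Goldie rank $2^d$ are exactly the annihilators of the modules induced from one-dimensional representations of parabolic subalgebras with Levi factor $\bigoplus_s\gl_{\alpha'_s|\beta'_s}$.
\end{mainthm}

The proofs go as follows. The element $z$ has finitely many eigenvalues on $L(\la)$, so it yields idempotents $\pi_0,\pi_1,\dots$ in $A=U(\g)/J(\la)$, and $\pi_0A\pi_0\cong U(\g_0)/I(\la)$. The rank of $A$ is the sum of the reduced ranks of the Harish-Chandra bimodules $\pi_jA\pi_0$. We compute these reduced ranks in three ways. Tensoring with $L_0(\la)$ expresses them through the character of $L(\la)$, which leads to Theorems \ref{A} and \ref{C}. Passing to an associated graded module over a Clifford algebra gives Theorem \ref{B}. Finally, for $j=1$ the reduced rank is the rank of a matrix $\sfX\otimes1-1\otimes\sfY$. When $I(\la)$ is completely prime we find the Jordan forms of $\sfX$ and $\sfY$ over skew fields, and this gives Theorem \ref{D}.

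\subsection{Relations to earlier works}

For $n=0$, the statement of Theorem \ref{C} becomes a form of the Goldie rank formula of \cite{Bru11}, and Theorem \ref{D} becomes the theorem of \cite{Moe87}. For other reductive Lie algebras see \cite{Los15}. Theorem \ref{A} is an additivity principle in the sense of Joseph and Small \cite{JS78}, with explicit coefficients. Section \ref{sec:even} concerns Lie algebras only. Its statements are variants of results of Joseph and Brundan, and we prove them in the form we need from theorems of Losev \cite{Los11} and Premet \cite{Pre11}.

In the super setting, the primitive ideals for $\mf{sl}_{2|1}$ were studied in detail in \cite{ABP94}. The work closest to ours is Musson's paper \cite{Mus06}. The filtration and the Clifford algebra in the proof of Theorem \ref{B} are taken from there, where they give lower bounds for multiplicities of modules. Musson also constructs induced modules $M$ attaining his bound and computes the Goldie rank of the ring of $\g_0$-finite endomorphisms of $M$. This bounds $\rk\Ann M$ from above, and he notes that the inequality can be strict for some Lie superalgebras. Theorem \ref{D} gives equality for the induced modules appearing in it. Its main content is the converse, that no other primitive ideal has minimal rank.

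Xiao \cite{Xia21} relates primitive ideals of basic Lie superalgebras of type I to finite-dimensional modules over finite $W$-superalgebras and studies the characters of these modules. We do not use $W$-superalgebras here. The canonical basis enters through Brundan's Kazhdan--Lusztig conjecture \cite{Bru03}, proved in \cite{CLW15} and again in \cite{BLW17}, and through the reduction to integer weights in \cite{CMW13}.

\subsection{Organization}

Section \ref{sec:even} relates Goldie ranks, Harish-Chandra bimodules and category $\cO$ for general linear Lie algebras. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Section \ref{sec:super}, and Theorem \ref{D} in Section \ref{sec:min}.

\section{Harish-Chandra bimodules and Goldie ranks in type $A$}\label{sec:even}

In this section we study an additive function on category $\cO$ built from Goldie ranks. We evaluate it on tensor products with Harish-Chandra bimodules and on parabolic Verma modules.

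\subsection{Conventions and known results}

Let $\mf k$ be a finite direct sum of general linear Lie algebras, let $R=U(\mf k)$, and let $\cO$ be the BGG category of $\mf k$. A \emph{Harish-Chandra bimodule} is a finitely generated $R$-bimodule which is a direct sum of finite-dimensional simple modules under the adjoint action. We use the following standard facts; see \cite{Jan83,BB82,Jos85}.

\begin{itemize}
\item For $M\in\cO$ we have $\GK R/\Ann M=2\GK M$. Tensoring with a finite-dimensional module does not increase $\GK$. A proper quotient of a prime quotient of $R$ has strictly smaller $\GK$.
\item The associated variety of a primitive ideal is the closure of a nilpotent orbit.
\item A Harish-Chandra bimodule $X$ is finitely generated on each side. Its associated variety and multiplicities are the same on both sides, and this variety is also that of either annihilator of $X$. If a primitive ideal kills $X$ on one side, then $X$ has finite length. If $X$ is simple, then both annihilators are primitive.
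\end{itemize}

By a theorem of Joseph \cite{Jos80a}, a primitive quotient $R/I$ with $\GK R/I=2D$ has Goldie field $\DD_D$. The theorem passes from one summand of $\mf k$ to several, and Goldie ranks multiply over the summands, because a tensor product of Weyl algebras is a Weyl algebra.

\begin{lem}\label{lem:LP}
Let $X$ be a simple Harish-Chandra bimodule with left annihilator $I'$ and right annihilator $I$. Then the multiplicity of $X$ along its associated variety is $\rk I'\cdot\rk I$.
\end{lem}

\begin{proof}
The center of $\mf k$ acts by scalars on each side, so we may pass to $[\mf k,\mf k]$. Let $G$ be the corresponding simply connected group. Let $\mathcal W$ be the finite $W$-algebra of the open orbit in the variety of $X$, and let $C\subseteq G$ be the centralizer of an $\mf{sl}_2$-triple for this orbit. By \cite[Theorem 1.3.1]{Los11}, there is a simple $C$-equivariant $\mathcal W$-bimodule $X_\dagger$ whose dimension is the multiplicity of $X$ and whose annihilators are the ideals $I'_\dagger$ and $I_\dagger$ attached to $I'$ and $I$.

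In type $A$ we have $C=C^\circ Z(G)$. The Lie algebra of $C$ acts on $X_\dagger$ by commutators with elements of $\mathcal W$, and $Z(G)$ acts by scalars. So $X_\dagger$ is a simple bimodule. Hence $X_\dagger=V'\otimes V^*$, for simple $\mathcal W$-modules $V'$ and $V$ corresponding to $I'$ and $I$. Premet \cite{Pre11} proved that in type $A$ the dimension of such a module is the Goldie rank of the corresponding ideal.
\end{proof}

\subsection{Reduced ranks}

Fix a primitive ideal $I$ with variety $\overline\OO$, and put $B=R/I$ and $Q=Q(B)$. We write $\mult$ for the multiplicity along $\overline\OO$. The \emph{reduced rank} $r(X)$ of a finitely generated right $B$-module $X$ is the length of the $Q$-module $X\otimes_BQ$. It is additive, and $r(B)=\rk I$.

Lemma \ref{lem:LP}, applied to the minimal nonzero ideal of $B$, gives $\mult B=(\rk I)^2$. If $b\in B$ is regular, then $bB\cong B$, so finitely generated torsion modules have multiplicity zero. Now $X^{\oplus\rk I}$ contains a free module of rank $r(X)$ with torsion quotient. It follows that
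\begin{equation}\label{eq:mult}
\mult X=r(X)\cdot\rk I .
\end{equation}

Let $X$ be a Harish-Chandra bimodule with $XI=0$. It is a quotient of $E\otimes B$ for some finite-dimensional semisimple $\mf k$-module $E$. Hence the space $X^*=\Hom_B(X,B)$ of right $B$-module maps embeds in $B\otimes E^*$, and it is again a Harish-Chandra bimodule. For $x\in X$ and $f\in X^*$, denote by $x\otimes f$ the endomorphism $y\mapsto xf(y)$ of $X$.

\begin{lem}\label{lem:trace}
Let $X$ be a simple Harish-Chandra bimodule with right annihilator $I$ and left annihilator $I'$. Put $B'=R/I'\subseteq\End_B(X)$. Then $r(X)=\rk I'$, and the span $T$ of the endomorphisms $x\otimes f$ is a nonzero ideal of $B'$.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{lem:LP} and \eqref{eq:mult}. By symmetry, $X$ has reduced rank $\rk I$ as a left $B'$-module. The torsion submodule on either side is a subbimodule, so $X$ is torsion-free on both sides.

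Put $Q'=Q(B')$ and $XQ=X\otimes_BQ$. Regular elements of $B'$ act injectively on the finite length $Q$-module $XQ$, hence bijectively. So $Q'$ acts on $XQ$. Likewise regular elements of $B$ act bijectively on $Q'X$, and therefore $Q'X=XQ$. The simple artinian rings $Q'\subseteq\End_Q(XQ)$ both have rank $\rk I'$. Using matrix units of $Q'$, we may write this inclusion as $\Mat_{\rk I'}(\DD')\subseteq\Mat_{\rk I'}(\DD'')$ with skew fields $\DD'\subseteq\DD''$. Since $XQ$ has length $\rk I$ over both rings, we get $\DD'=\DD''$. Thus $T\subseteq\End_Q(XQ)=Q'$.

Being finitely generated and torsion-free, $X$ embeds in a free $B$-module. So $X^*\ne0$ and $T\ne0$. As $X$ and $X^*$ are finitely generated on the right, $T$ is a finitely generated right $B'$-module. Hence $cT\subseteq B'$ for some regular $c\in B'$. The subbimodule $\{x\in X\mid x\otimes X^*\subseteq B'\}$ contains $cX\neq0$, so it equals $X$. Thus $T\subseteq B'$, and it is clearly an ideal.
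\end{proof}

\subsection{An additive function on category $\cO$}

Fix $D\ge0$. We call $M\in\cO$ \emph{small} if $\GK M<D$; the zero module is always small. For $M\in\cO$ with $\GK M\le D$, put
\[
\sigma(M)=\sum_{L'}\,[M:L']\,\rk\Ann L',
\]
where $L'$ runs over the simple modules with $\GK L'=D$. This function is additive and vanishes on small modules.

\begin{prop}\label{prop:sigma}
Let $L\in\cO$ be simple, with $\GK L=D$ and $\Ann L=I$. Let $X$ be a Harish-Chandra bimodule with $XI=0$. Then $\Tor_1^B(X,L)$ is small, and
\[
\sigma(X\otimes_BL)=r(X).
\]
\end{prop}

\begin{proof}
Resolving $X$ by bimodules of the form $E\otimes B$, we see that each $\Tor_i^B(X,L)$ is a subquotient of some $E\otimes L$. So it lies in $\cO$ and has $\GK\le D$. By the long exact sequence and induction on length, it suffices to prove both claims for simple $X$. Let $I'$ be the left annihilator of $X$.

Suppose first that the right annihilator of $X$ is larger than $I$. Then $r(X)=0$ and $\GK R/I'<2D$. All $\Tor_i^B(X,L)$ are killed by $I'$, so they are small.

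Otherwise Lemma \ref{lem:trace} applies. Each $x\otimes f$ factors through the free module $B$. So the nonzero ideal $T$ of $B'$ kills $\Tor_1^B(X,L)$, which is therefore small.

Put $M=X\otimes_BL$. There is a pairing $X^*\times M\to L$, given by $(f,x\otimes v)\mapsto f(x)v$. It is nonzero because $L$ is a faithful $B$-module, so $M\ne0$. Every nonzero ideal $\mf c$ of $B'$ satisfies $\mf cX=X$, and hence $\mf cM=M$. Thus $M$ is not small.

Let $M'$ be a proper submodule of $M$. The span $X^*(M')$ of its pairings is a submodule of $L$. If it were $L$, we would have $M'\supseteq TM'=M$. So it is zero. Then $TM'=0$, and $M'$ is small. It follows that $M$ has exactly one composition factor $L'$ which is not small. The ideal $\Ann L'$ contains $I'$, and the two quotients have the same $\GK$. So $\Ann L'=I'$, and $\sigma(M)=\rk I'=r(X)$.
\end{proof}

Taking $X=E\otimes B$ and using additivity, we obtain
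\begin{equation}\label{eq:eigen}
\sigma(E\otimes M)=\dim E\cdot\sigma(M)
\end{equation}
for every finite-dimensional $E\in\cO$ and every $M\in\cO$ with $\GK M\le D$.

\subsection{Parabolic Verma modules}

Let $\mf p$ be a standard parabolic subalgebra of $\mf k$, with Levi factor $\mf l$ and opposite nilradical $\mf u^-$. Take $D=\dim\mf u^-$. For a finite-dimensional weight module $F$ over $\mf p$, the module $\Ind F=R\otimes_{U(\mf p)}F$ is free over $U(\mf u^-)$. The variety of its annihilator is contained in the closure of the Richardson orbit of $\mf p$, which has dimension $2D$ \cite{BB82}. So the composition factors which are not small have annihilators with exactly this variety. For $\gl_N$, the block sizes of $\mf l$ are the column lengths of the Jordan type of the Richardson orbit.

\begin{lem}\label{lem:parabolic}
We have $\sigma(\Ind F)=\dim F$. If $\dim F=1$, then $\Ind F$ has a simple submodule $L$ such that $(\Ind F)/L$ is small and $\Ann L=\Ann\Ind F$.
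\end{lem}

\begin{proof}
Suppose $\dim F=1$. Then $\Ind F$ is free of rank one over the domain $U(\mf u^-)$, so all of its proper quotients are small. Let $L$ be a simple submodule; it is not small. The ideal $\Ann\Ind F$ is completely prime by \cite{Con74}. It is contained in $\Ann L$, and both quotients have $\GK=2D$. So the two ideals coincide, and $\sigma(\Ind F)=1$.

In general we may assume that $F$ is simple. Identify weights with vectors in $\C^N$. The highest weight of $F$ lies in $\chi+\Z^N$ for some character $\chi$ of $\mf l$. Let $W_{\mf l}$ and $\rho_{\mf l}$ be the Weyl group and the Weyl vector of $\mf l$. Let $\varphi$ be the $W_{\mf l}$-antisymmetric function on $\rho_{\mf l}+\Z^N$ such that
\[
\varphi(\nu+\rho_{\mf l})=\sigma(\Ind F(\chi+\nu))
\]
for $\mf l$-dominant $\nu\in\Z^N$. The tensor identity, Weyl's character formula for $\mf l$ and \eqref{eq:eigen} give
\[
\sum_\mu\dim E_\mu\cdot\varphi(x+\mu)=\dim E\cdot\varphi(x)
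\]
for every finite-dimensional $\mf k$-module $E$ with weights in $\Z^N$.

Let $\tau_1,\dots,\tau_k$ be the unit shifts in the coordinates belonging to a summand $\gl_k$ of $\mf k$. Take for $E$ the exterior powers of the natural module of this summand. We find that $\prod_i(u-\tau_i)=(u-1)^k$ on the span of the translates of $\varphi$. Hence $(\tau_i-1)^k\varphi=0$, and so $\varphi$ is a polynomial. Moreover, every symmetric polynomial in $\tau_1,\dots,\tau_k$ acts on $\varphi$ by its value at $(1,\dots,1)$. Since $\partial_i=\log\tau_i$, the operator $\sum_i\partial_i^2$ kills $\varphi$. Thus $\varphi$ is harmonic.

Let $\Delta(x)=\prod_\gamma(x,\gamma)/(\rho_{\mf l},\gamma)$, the product over the positive roots of $\mf l$. It is harmonic too. By antisymmetry, $\varphi=\Delta\psi$ for a real $W_{\mf l}$-invariant polynomial $\psi$, and $\psi(\rho_{\mf l})=1$ by the first paragraph. Since $\sigma\ge0$, we have $\psi\ge0$ at the $\mf l$-regular points of $\rho_{\mf l}+\Z^N$. So the top homogeneous part $\psi_{\rm top}$ is nonnegative on $\mathbb R^N$. The homogeneous harmonic polynomials $\Delta$ and $\Delta\psi_{\rm top}$ therefore have a positive inner product on the unit sphere. This forces them to have the same degree. Hence $\psi=1$, and the lemma follows from Weyl's dimension formula.
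\end{proof}

\section{Goldie ranks of primitive ideals in super type $A$}\label{sec:super}

In this section we apply Section \ref{sec:even} with $\mf k=\g_0$ to compute the rings of fractions of the primitive quotients of $U=U(\g)$. Thus $R=U(\g_0)$.

\subsection{Primitive ideals}\label{ssec:prim}

We index the matrix units $E_{ab}$ of $\g$ by $1<\dots<m<\bar1<\dots<\bar n$, and use the Borel subalgebra of upper triangular matrices. The $E_{i\bar k}$ span $\g_1$, and the $E_{\bar ki}$ span $\g_{-1}$. We identify $U(\g_{\pm1})$ with $\bigwedge\g_{\pm1}$. A primitive ideal is the annihilator of a simple supermodule. By Musson's theorem \cite{Mus92} (see also \cite{CM18}), every primitive ideal of $U$ is of the form $J(\la)$.

Fix $\la$, and put
\[
L=L(\la),\quad J=J(\la),\quad I=I(\la),\quad A=U/J,\quad B=R/I,\quad D=\GK L_0(\la).
\]
The ring $A$ is prime and noetherian. We have $L=\bigoplus_{j=0}^{mn}L_j$, where $z$ acts on $L_j$ by $\la(z)-j$. Here $L_0=L_0(\la)$, and $L_j$ is a quotient of the $\g_0$-module $\bigwedge^j\g_{-1}\otimes L_0$. In particular $\GK L=D$.

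The projection $\pi_j$ of $L$ onto $L_j$ is a polynomial in $z$. So it lies in $A$ and commutes with $R$. Let $\phi\colon U\to R$ be the projection along $\g_{-1}U+U\g_1$. Then $\pi_0u\pi_0=\phi(u)\pi_0$ for $u\in U$, and hence $\pi_0A\pi_0\cong B$. Since $A$ is prime, we get
\begin{equation}\label{eq:letzter}
J=\{u\in U\mid\phi(UuU)\subseteq I\}.
\end{equation}
Thus $I$ and $J$ determine each other. This is Letzter's bijection \cite{Let96}.

Put $X=A\pi_0$ and $X_j=\pi_jA\pi_0=(\bigwedge^j\g_{-1})R\,\pi_0$. These are Harish-Chandra bimodules killed by $I$ on the right, and $X=\bigoplus_jX_j$. We define
\[
\rk_tJ=\sum_{j=0}^{mn}r(X_j)\,t^j .
\]
Theorem \ref{thm:ring} shows that this agrees with the polynomial described in the introduction.

We shall use the bimodule map
\begin{equation}\label{eq:embed}
\iota_j\colon X_j\longrightarrow\Hom_\C\big(\textstyle\bigwedge^j\g_1,\,B\big),\qquad x\longmapsto(u\mapsto ux).
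\end{equation}
It is injective. Indeed, if $\iota_j(x)=0$, then $\pi_0Ax=0$ by the PBW theorem, and $A$ is prime.

\subsection{The ring of fractions}

\begin{thm}\label{thm:ring}
We have $r(X_j)=\sigma(L_j)$ for all $j$, and $Q(A)\cong\Mat_{\sigma(L)}(\DD_D)$.
\end{thm}

\begin{proof}
Tensoring \eqref{eq:embed} with $L_0$ over $B$ gives a map $X_j\otimes_BL_0\to\Hom_\C(\bigwedge^j\g_1,L_0)$. Its kernel is a quotient of $\Tor_1^B(\operatorname{coker}\iota_j,L_0)$, so it is small by Proposition \ref{prop:sigma}. This map factors through the surjection $X_j\otimes_BL_0\to L_j$ given by the action. Hence that surjection also has small kernel, and Proposition \ref{prop:sigma} yields $\sigma(L_j)=r(X_j)$.

Let $b\in B=\pi_0A\pi_0$ be regular. If $x\in X$ and $xb=0$, then $\pi_0Ax=0$, and so $x=0$. It follows that $b+(1-\pi_0)$ has zero left annihilator in $A$, and hence is regular. Therefore $b$ is invertible in $\pi_0Q(A)\pi_0$. We obtain embeddings
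\[
Q(B)\subseteq\pi_0Q(A)\pi_0,\qquad X\otimes_BQ(B)\cong XQ(B)\subseteq Q(A)\pi_0 .
\]
Regular elements of $A$ act injectively on the finite length right $Q(B)$-module $XQ(B)$, hence bijectively. So $XQ(B)=Q(A)\pi_0$, and then $Q(B)=\pi_0Q(A)\pi_0$.

Consequently $A$ has the same Goldie field as $B$, which is $\DD_D$. The rank of the simple artinian ring $Q(A)$ is the length of $Q(A)\pi_0$ over $\pi_0Q(A)\pi_0$. This length is $r(X)=\sum_j\sigma(L_j)=\sigma(L)$.
\end{proof}

\subsection{Divisibility}

Let $J$ have type $(\alpha,\beta)$, and recall $\kappa$ and $d$ from \eqref{eq:kd}.

\begin{thm}\label{thm:div}
We have $\rk_tJ=(1+t)^dp_J(t)$, where $p_J\in\N[t]$, $\deg p_J\le\kappa$, and $p_J(0)=\rk I$.
\end{thm}

\begin{proof}
As in \cite{Mus06}, filter $U$ by placing $\g_{\pm1}$ in degree $1$ and $\g_0$ in degree $2$. The algebra $\operatorname{gr}U$ is generated by the central subalgebra $S(\g_0)$ and by odd elements subject to $xy+yx=[x,y]$. Give $X=U\pi_0$ the quotient filtration. Then $\operatorname{gr}X=\bigoplus_j\operatorname{gr}X_j$ is finitely generated over $S(\g_0)$. The filtration on $X_j$ jumps only in degrees congruent to $j$ modulo $2$. After reindexing, it is a good filtration of the left $R$-module $X_j$.

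Let $P\subset S(\g_0)$ be the prime ideal of $\overline\OO_{\alpha,\beta}$, with residue field $\KK$. By \eqref{eq:mult}, the localization $(\operatorname{gr}X_j)_P$ has length $r(X_j)\rk I$. Filter $(\operatorname{gr}X)_P$ by the powers of $P$, and let $M$ be the direct sum of the successive quotients. Then $M$ is a module over the Clifford algebra $\operatorname{gr}U\otimes_{S(\g_0)}\KK$. It is graded by $j$, with graded dimension $\rk I\cdot\rk_tJ$ over $\KK$. The elements of $\g_1$ lower $j$ by one, and those of $\g_{-1}$ raise it by one.

Identify $\g_0^*$ with $\g_0$ by the trace form, and view $\g_{\pm1}$ as spaces of rectangular matrices. At a point $(e_1,e_2)\in\OO_{\alpha,\beta}$, the bracket gives the pairing
\[
\g_1\times\g_{-1}\longrightarrow\C,\qquad(x,y)\longmapsto\operatorname{tr}\big((e_1x+xe_2)y\big).
\]
The kernel of $x\mapsto e_1x+xe_2$ has dimension $\sum_{i,k}\min(\alpha_i,\beta_k)=\kappa$. So the pairing has rank $d$ over $\KK$. Choose $x_1,\dots,x_d\in\g_1\otimes\KK$ and $y_1,\dots,y_d\in\g_{-1}\otimes\KK$ with $x_iy_k+y_kx_i=\delta_{ik}$. Then
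\[
M\cong\textstyle\bigwedge(y_1,\dots,y_d)\otimes\bigcap_i\ker x_i
\]
as graded spaces. Thus $\rk I\cdot\rk_tJ\in(1+t)^d\,\N[t]$. As $\rk_tJ\in\Z[t]$ and $(1+t)^d$ is monic, we get $p_J\in\N[t]$. The other claims follow from $\deg\rk_tJ\le mn$ and $X_0=B$.
\end{proof}

\subsection{The canonical basis formula}\label{ssec:formula}

We encode a weight $\la$ by the sequence $f_\la=(a_1,\dots,a_m\,|\,b_1,\dots,b_n)$, where
\[
a_i=\la(E_{ii})+m-i,\qquad b_k=-\la(E_{\bar k\bar k})+k-1.
\]
Let $M(\nu)$ be the Verma module over $\g$, and write $\operatorname{ch}L(\la)=\sum_{\nu\le\la}\ell_{\nu\la}\operatorname{ch}M(\nu)$.

Suppose that $f_\la\in\Z^{m+n}$. Let $\VV$ be the natural module of $U_q(\gl_\infty)$ and $\VV^*$ its restricted dual. A completion of $\VV^{\otimes m}\otimes(\VV^*)^{\otimes n}$ has a monomial basis $\{M_f\}$ and a dual canonical basis $\{L_f\}$, both indexed by $\Z^{m+n}$ \cite{Bru03}. By \cite{CLW15,BLW17}, $\ell_{\nu\la}$ is the value at $q=1$ of the coefficient of $M_{f_\nu}$ in $L_{f_\la}$. Adding one complex number to all entries amounts to tensoring with a character, and does not change $\ell_{\nu\la}$.

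More generally, say that $\la$ is \emph{grouped} if the $a_i$ and the $b_k$ are both listed class by class modulo $\Z$, for one and the same order of the classes. The entries in a class $c$ then encode a weight $\la^{(c)}$ of a smaller general linear Lie superalgebra. The block equivalences of \cite[\S3]{CMW13}, given by odd reflections and parabolic induction, match Verma modules and simple modules. They yield
\begin{equation}\label{eq:product}
\ell_{\nu\la}=\prod_c\ell_{\nu^{(c)}\la^{(c)}} .
\end{equation}
So the dual canonical basis determines $\ell_{\nu\la}$ for every grouped $\la$.

Let $\mf p\subseteq\g_0$ be a standard parabolic subalgebra with Levi factor $\mf l$. We call $\la$ \emph{adapted} to $\mf l$ if it is $\mf l$-dominant integral and $\GK L_0(\la)=\dim\g_0/\mf p$. In this case the block sizes of $\mf l$ are the parts of $\alpha'$ and of $\beta'$.

Every primitive ideal of $U$ equals $J(\la)$ for a grouped weight $\la$ adapted to some $\mf l$. To see this, recall Joseph's classification for $\gl_N$; see \cite[\S1]{Bru11}. Split the $\rho$-shifted highest weight into its subsequences in the various classes modulo $\Z$. The annihilator depends only on the Robinson--Schensted insertion tableaux of these subsequences, and their column lengths together are the column lengths of the Jordan type. Now list the column words of the tableaux, class by class. This gives a weight with the same annihilator, which is dominant integral for the Levi subalgebra whose blocks are the columns. Apply this to $\gl_m$ and to $\gl_n$, and use \eqref{eq:letzter}.

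\begin{thm}\label{thm:formula}
Let $\la$ be adapted to $\mf l$, and let $J=J(\la)$. Put $h(\nu)=(\la-\nu)(z)$. With $\nu$ running over the $\mf l$-dominant integral weights, we have
\begin{align}
p_J(t)&=(1+t)^\kappa\sum_\nu\ell_{\nu\la}\dim F(\nu)\,t^{h(\nu)}\quad\text{in }\Z[[t]],\label{eq:pJ}\\
\rk J&=2^d\sum_{h(\nu)\le\kappa}\ell_{\nu\la}\dim F(\nu)\sum_{i=0}^{\kappa-h(\nu)}\binom{\kappa}{i}.\label{eq:rkJ}
\end{align}
For each value of $h(\nu)$ there are only finitely many nonzero terms.
\end{thm}

\begin{proof}
Put $N_0(\nu)=R\otimes_{U(\mf p)}F(\nu)$. Each $L_j$ lies in the parabolic category $\cO$ for $\mf p$, and the classes $[N_0(\nu)]$ form a basis of its Grothendieck group. Hence, for each $j\ge0$, there is a finite expansion
\begin{equation}\label{eq:koszul}
\sum_{i=0}^j(-1)^i\big[S^i(\g_{-1})\otimes L_{j-i}\big]=\sum_{h(\nu)=j}c_\nu\,[N_0(\nu)].
\end{equation}
Here $S^i$ is the ordinary symmetric power of the $\g_0$-module $\g_{-1}$. Take characters, sum over $j$, and multiply by $\operatorname{ch}\bigwedge\g_{-1}$. This gives
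\[
\operatorname{ch}L=\sum_\nu c_\nu\operatorname{ch}\big(\textstyle\bigwedge\g_{-1}\otimes N_0(\nu)\big).
\]
By Weyl's character formula for $\mf l$, the character of $\bigwedge\g_{-1}\otimes N_0(\nu)$ is $\operatorname{ch}M(\nu)$ plus a combination of Verma characters whose highest weights are not $\mf l$-dominant. So $c_\nu=\ell_{\nu\la}$, which proves the finiteness claim.

Now apply $\sigma$ to \eqref{eq:koszul}. By \eqref{eq:eigen}, Theorem \ref{thm:ring} and Lemma \ref{lem:parabolic}, we obtain
\[
(1+t)^{-mn}\rk_tJ=\sum_\nu\ell_{\nu\la}\dim F(\nu)\,t^{h(\nu)}.
\]
This is \eqref{eq:pJ}. Since $\deg p_J\le\kappa$, the number $p_J(1)$ is the sum of the coefficients of $1,t,\dots,t^\kappa$ in \eqref{eq:pJ}. Then \eqref{eq:rkJ} follows from $\rk J=2^dp_J(1)$.
\end{proof}

\subsection{An example}

\begin{ex}
Let $m=n=2$ and $f_\la=(0,a\,|\,0,b)$, where $a\notin\Z$ and $b\ge1$ is an integer. Then $L_0(\la)$ is the outer tensor product of a simple Verma module and a module of dimension $b$. So $\rk I(\la)=b$, the type is $\alpha=(2)$, $\beta=(1,1)$, and $\kappa=d=2$.

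By \eqref{eq:product}, the relevant coefficients are those of a singly atypical finite-dimensional $\gl_{1|2}$-module. They are $\ell_{\nu\la}=(-1)^j$ for $f_\nu=(-j,a\,|\,{-j},b)$ with $j\ge0$, and here $\dim F(\nu)=b+j$. Hence
\[
p_J(t)=(1+t)^2\sum_{j\ge0}(b+j)(-t)^j=b+(b-1)t,\qquad Q(U/J)\cong\Mat_{8b-4}(\DD_1).
\]
\end{ex}

\section{Primitive ideals of minimal Goldie rank}\label{sec:min}

In this section we classify the primitive ideals which attain the lower bound $2^d$ of Theorem \ref{thm:div}.

\subsection{Completely prime ideals and Jordan forms}

Let $\mathbf m=(m_1,\dots,m_r)$ and $\mathbf n=(n_1,\dots,n_r)$ be compositions of $m$ and $n$, with zero parts allowed. They divide $1,\dots,m$ and $\bar1,\dots,\bar n$ into consecutive blocks, and so define standard parabolic subalgebras of $\gl_m$ and $\gl_n$. Put $m_{>s}=\sum_{u>s}m_u$ and $n_{<s}=\sum_{u<s}n_u$. For $x,y\in\C^r$, consider the characters of these parabolic subalgebras given on the $s$th block by
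\begin{equation}\label{eq:chars}
E_{ii}\longmapsto x_s-m_{>s},\qquad E_{\bar k\bar k}\longmapsto n_{<s}-y_s .
\end{equation}
Let $I^+(\mathbf m,x)\subset U(\gl_m)$ and $I^-(\mathbf n,y)\subset U(\gl_n)$ be the annihilators of the induced modules. We need two known results.

\begin{itemize}
\item Every completely prime primitive ideal of $U(\gl_m)$ is some $I^+(\mathbf m,x)$, and similarly for $\gl_n$. This is M\oe glin's theorem \cite{Moe87}; see also \cite{Bru11}.
\item The ideal $I^+(\mathbf m,x)$ depends only on the multiset of pairs $(m_s,x_s)$ with $m_s>0$, and similarly for $I^-(\mathbf n,y)$. This is Borho's theorem that twisted induced ideals do not depend on the polarization \cite{Bor77}. Indeed, after adding the half sum of the roots of the nilradical, the values \eqref{eq:chars} become $x_s-\frac12(m-m_s)$ and $\frac12(n-n_s)-y_s$. These do not depend on the order of the blocks.
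\end{itemize}

Let $B^+$ and $B^-$ be the quotients by $I^+(\mathbf m,x)$ and $I^-(\mathbf n,y)$. They are domains, with skew fields of fractions $\DD^+$ and $\DD^-$. Define $\sfX\in\Mat_m(B^+)$ and $\sfY\in\Mat_n(B^-)$ by
\[
\sfX_{ij}=E_{ij},\qquad\sfY_{kl}=-E_{\bar l\bar k}.
\]
We let matrices act on right vector spaces of columns.

\begin{lem}\label{lem:jordan}
The matrix $\sfX$ is conjugate over $\DD^+$ to a complex matrix. For each $c\in\C$, the Jordan type of this matrix at the eigenvalue $c$ has as its column lengths the numbers $m_s$ with $x_s=c$. The same holds for $\sfY$, with $\DD^-$, $n_s$ and $y_s$.
\end{lem}

\begin{proof}
Discard the empty blocks. Let $M$ be the induced $\gl_m$-module, of highest weight $\chi$, and let $V$ be the natural module. The matrix $\sfX$ acts on $M^{\oplus m}=V^*\otimes M$ as $-\sum_{i,j}E_{ij}\otimes E_{ji}$, which commutes with $\gl_m$. The module $V^*\otimes M$ has a filtration with one parabolic Verma factor $M_s$ for each block, and $\sigma(M_s)=m_s$ by Lemma \ref{lem:parabolic}. The highest weight of $M_s$ is obtained from $\chi$ by subtracting $1$ at the last index $i$ of the block. Comparing Casimir eigenvalues shows that $\sfX$ acts on $M_s$ by $\chi(E_{ii})+m-i=x_s$. As $M$ is a faithful $B^+$-module, we get $\prod_s(\sfX-x_s)=0$. Since the $x_s$ are central, $\sfX$ has a Jordan form over $\DD^+$.

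For a set $\Sigma$ of blocks, put $P_\Sigma=\prod_{s\in\Sigma}(\sfX-x_s)$. Let $Y$ be the cokernel of $P_\Sigma$ on the Harish-Chandra bimodule $V^*\otimes B^+$. Then $r(Y)$ is the corank of $P_\Sigma$ over $\DD^+$. By Proposition \ref{prop:sigma} and the second part of Lemma \ref{lem:parabolic},
\[
r(Y)=m-\sigma\big(P_\Sigma(V^*\otimes M)\big).
\]
We claim that $\sigma(P_\Sigma(V^*\otimes M))\le\sum_{s\notin\Sigma}m_s$. Let $M'\subset M''$ be consecutive terms of the filtration, with quotient $M_s$. If $s\in\Sigma$, then $P_\Sigma M''\subseteq P_{\Sigma\setminus\{s\}}M'$. If $s\notin\Sigma$, then $\sigma(P_\Sigma M'')\le m_s+\sigma(P_\Sigma M')$. The claim follows by induction along the filtration. Thus
\begin{equation}\label{eq:lower}
r(Y)\ge\sum_{s\in\Sigma}m_s .
\end{equation}

Let $\OO_\alpha$ be the orbit of $B^+$, so that $\alpha'$ is the decreasing rearrangement of $\mathbf m$. Since $\mult B^+=1$, the local ring of $\operatorname{gr}B^+$ at the generic point of $\OO_\alpha$ is a field. If $|\Sigma|=u$, the symbol of $P_\Sigma$ is the $u$th power of the matrix of coordinate functions, which has corank $\alpha'_1+\dots+\alpha'_u$ on $\OO_\alpha$. The module $\operatorname{gr}Y$ is a quotient of the cokernel of this symbol. By \eqref{eq:mult},
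\begin{equation}\label{eq:upper}
r(Y)\le\alpha'_1+\dots+\alpha'_u .
\end{equation}

Now add the blocks to $\Sigma$ one at a time, in order of decreasing size. At each step the bounds \eqref{eq:lower} and \eqref{eq:upper} agree, so adding the block $s$ raises the corank by $m_s$. Suppose that $s$ is the $v$th block with $x_s=c$. Then the increase is also the number of Jordan blocks of $\sfX$ with eigenvalue $c$ and size at least $v$. This proves the statement for $\sfX$.

For $\sfY$, use $V\otimes M$ over $\gl_n$, on which $\sfY$ acts as $-\sum_{k,l}E_{\bar k\bar l}\otimes E_{\bar l\bar k}$. The highest weight of the $s$th factor is obtained by adding $1$ at the first index $\bar k$ of the block. The eigenvalue there is $-\chi(E_{\bar k\bar k})+k-1=y_s$. The rest of the argument is unchanged.
\end{proof}

\subsection{Induced ideals}

Let $\mf q\subseteq\g$ be spanned by the $E_{ab}$ for which the block number of $a$ is at most that of $b$. This parabolic subalgebra has Levi factor $\bigoplus_s\gl_{m_s|n_s}$. Every parabolic subalgebra of $\g$ is conjugate under $GL_m\times GL_n$ to one of this form. The characters of $\mf q$ are the $\chi_x$ for $x\in\C^r$, where $\chi_x$ is $x_s-m_{>s}-n_{<s}$ times the supertrace on the $s$th summand. Put
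\[
N(x)=U\otimes_{U(\mf q)}\C_{\chi_x}.
\]

\begin{prop}\label{prop:induced}
Suppose that the pairs $(m_s,n_s)$ are the pairs $(\alpha'_s,\beta'_s)$ in some order. Then $\Ann N(x)$ is a primitive ideal of type $(\alpha,\beta)$ and Goldie rank $2^d$. Under \eqref{eq:letzter} it corresponds to the ideal of $R$ generated by $I^+(\mathbf m,x)$ and $I^-(\mathbf n,x)$.
\end{prop}

\begin{proof}
Write $N=N(x)$, let $\mf q_0=\mf q\cap\g_0$, and take $D=\dim\g_0/\mf q_0$. The odd part $\mf v$ of $\g/\mf q$ has dimension $mn-\sum_sm_sn_s=d$. Filtering by the number of odd factors shows that the $\g_0$-module $N$ has a filtration with quotients
\[
R\otimes_{U(\mf q_0)}\big(\textstyle\bigwedge^i\mf v\otimes\C_{\chi_x}\big).
\]
So $\sigma(N)=2^d$ by Lemma \ref{lem:parabolic}. Also $N$ is free over the enveloping algebra of the opposite nilradical of $\mf q_0$, so it has no nonzero small submodule.

If a $\g$-composition factor $L(\la)$ of $N$ is not small, then $I(\la)$ belongs to the Richardson orbit of $\mf q_0$, which is $\OO_{\alpha,\beta}$. Then $\sigma(L(\la))=\rk J(\la)\ge2^d$ by Theorems \ref{thm:ring} and \ref{thm:div}. Hence there is exactly one such factor $L=L(\la)$, and $\rk J(\la)=2^d$. It is a submodule of $N$, and $N/L$ is small.

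Since $U$ is a Harish-Chandra bimodule over $R$, we have $J(\la)=ER$ for a finite-dimensional $\operatorname{ad}\g_0$-stable subspace $E$. Then $J(\la)N=EN$ is a quotient of $E\otimes(N/L)$. So it is small, and hence zero. Thus $\Ann N=J(\la)$.

Finally, let $N^{\rm top}$ be the highest eigenspace of $z$ in $N$. It is the $\g_0$-module induced from the character of $\mf q_0$ obtained by adding to $\chi_x$ the weights of all $E_{i\bar k}\notin\mf q$. On the $s$th block, this adds $n_{<s}$ to the value at $E_{ii}$ and subtracts $m_{>s}$ from the value at $E_{\bar k\bar k}$. The result is \eqref{eq:chars} with $y=x$. As $N/L$ is small, $L$ meets $N^{\rm top}$, and so $L_0(\la)=L\cap N^{\rm top}$. By Lemma \ref{lem:parabolic}, $I(\la)=\Ann N^{\rm top}$.
\end{proof}

\subsection{M\oe glin's theorem for $\gl_{m|n}$}

\begin{thm}\label{thm:moeglin}
Fix a type $(\alpha,\beta)$, and put $r=\max(\alpha_1,\beta_1)$. Let $\mf q$ be as above, with Levi factor $\bigoplus_{s=1}^r\gl_{\alpha'_s|\beta'_s}$, the summands taken in any order. Let $\mf S$ be the group which permutes the equal pairs $(m_s,n_s)$. Then $x\mapsto\Ann N(x)$ induces a bijection from $\C^r/\mf S$ onto the set of primitive ideals of type $(\alpha,\beta)$ and Goldie rank $2^d$.
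\end{thm}

\begin{proof}
By Proposition \ref{prop:induced}, $\Ann N(x)$ lies in the stated set. By \eqref{eq:letzter} and Borho's theorem, it depends only on the multiset of triples $(m_s,n_s,x_s)$. So the map is well defined, and its image does not depend on the order of the summands.

By Lemma \ref{lem:jordan}, the ideal determines, for each $c$, the nonzero $m_s$ with $x_s=c$ and the nonzero $n_s$ with $x_s=c$. The pairs $(m_s,n_s)$ can be ordered so that both entries weakly decrease. Hence these data determine the pairs $(m_s,n_s)$ with $x_s=c$. This proves injectivity.

Now let $J$ have type $(\alpha,\beta)$ and rank $2^d$, and use the notation of \S\ref{ssec:prim}. Theorem \ref{thm:div} forces $p_J=1$. Therefore
\begin{equation}\label{eq:two}
\rk I=1,\qquad r(X_1)=d.
\end{equation}
By M\oe glin's theorem, $B=B^+\otimes B^-$ with $B^\pm$ as in Lemma \ref{lem:jordan}. The block sizes for $B^+$ are the parts of $\alpha'$, and those for $B^-$ are the parts of $\beta'$. The skew field $Q(B)$ contains $\DD^+$ and $\DD^-$ as commuting subfields.

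The elements $E_{\bar lj}\pi_0$ generate $X_1$ as a right $B$-module, and
\[
E_{i\bar k}E_{\bar lj}\,\pi_0=\big(\delta_{kl}E_{ij}+\delta_{ij}E_{\bar l\bar k}\big)\pi_0 .
\]
So the embedding $\iota_1$ of \eqref{eq:embed} identifies $X_1$ with the image of $\sfX\otimes1-1\otimes\sfY$ on $B^{\oplus mn}$. By \eqref{eq:two}, this matrix has corank $\kappa$ over $Q(B)$.

Since $\DD^+$ and $\DD^-$ commute, we may replace $\sfX$ and $\sfY$ by their complex Jordan forms without changing this corank. Let $m_{c,1}\ge m_{c,2}\ge\cdots$ be the sizes of the blocks for $B^+$ with parameter $c$, continued by zeros. Define $n_{c,1}\ge n_{c,2}\ge\cdots$ in the same way for $B^-$. By Lemma \ref{lem:jordan} and the usual formula for the dimension of the space of intertwiners of two complex matrices, we get
\begin{equation}\label{eq:rearr}
\sum_{c,v}m_{c,v}\,n_{c,v}=\kappa=\sum_s\alpha'_s\beta'_s .
\end{equation}

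The right side is the largest value of such a sum over all ways of pairing the parts of $\alpha'$ with those of $\beta'$, with zeros allowed. Suppose that $m_{c,v}<m_{c',v'}$ and $n_{c,v}>n_{c',v'}$ for two of the pairs. Exchanging $n_{c,v}$ and $n_{c',v'}$ would strictly increase the left side of \eqref{eq:rearr}, which is impossible. So the nonzero pairs $(m_{c,v},n_{c,v})$ are the pairs $(\alpha'_s,\beta'_s)$ in some order.

Match these pairs with the pairs $(m_s,n_s)$ of $\mf q$, and let $x_s$ be the parameter $c$ of the pair matched with $(m_s,n_s)$. By Borho's theorem, $I$ is generated by $I^+(\mathbf m,x)$ and $I^-(\mathbf n,x)$. Proposition \ref{prop:induced} and \eqref{eq:letzter} now give $J=\Ann N(x)$.
\end{proof}

\begin{rem}
The proof of surjectivity uses only \eqref{eq:two}. So if $\rk_tJ\equiv1+dt\pmod{t^2}$, then $\rk_tJ=(1+t)^d$. In other words, minimality of the Goldie rank can be read off from the two highest eigenspaces of $z$ in $L(\la)$.
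\end{rem}

\end{document}
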